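\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}

\title{Limits of threshold polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the accumulation theorem for log canonical thresholds from one divisor to several. Every sequence of threshold polytopes in dimension $n$ has a decreasing subsequence, whose limit is a rational polytope with new facets coming from dimension $n-1$. We also determine the accumulation points of thresholds for arbitrary DCC sets of coefficients.
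\end{abstract}

\maketitle

\section{Introduction}

Our main result is

\begin{theorem}\label{main}
Fix $n\ge 2$ and $r$. Every sequence of log canonical threshold polytopes of $r$ integral divisors in dimension $n$ has a decreasing subsequence. The limit of a decreasing sequence is a rational polytope, and each of its new facets is covered by finitely many facets of threshold polytopes in dimension $n-1$.
\end{theorem}

The ambient varieties are arbitrary log canonical varieties, and they vary with the sequence. The precise statement, with a converse, is (\ref{poly}). The method also removes the restriction on the accumulation points of the coefficients from the theorem of Hacon, M\textsuperscript{c}Kernan and Xu, see (\ref{scalar}).

Given effective $\Q$-Cartier divisors $D_1,\dots,D_r$ on a log canonical variety $X$, their threshold polytope is the set of $x\in\R_{\ge0}^r$ such that $K_X+\sum x_jD_j$ is log canonical. For example, on the plane take $D_1=(u=0)$ and $D_2=(v^2=u^m)$, with $m\ge3$ odd. The polytope is given by
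\[
x_1\le 1,\qquad x_2\le \frac12+\frac{1-x_1}{m}.
\]
These polygons decrease to a rectangle. The side $x_2=1/2$ is new, and $1/2$ is the threshold of a double point on a curve.

If $r=1$ the polytope is the interval $[0,c]$, where $c$ is the log canonical threshold. In this case (\ref{main}) and its converse say that thresholds satisfy ACC, and that they accumulate exactly at the thresholds in dimension $n-1$ other than one. The second assertion was conjectured by Koll\'ar. It was proved for threefolds by M\textsuperscript{c}Kernan and Prokhorov \cite{MP04}, and in all dimensions in \cite[1.11]{HMX14}, where a boundary is allowed provided that its coefficients accumulate only at one. \cite{Liu18} proves a version for generalised pairs, again for restricted sets of coefficients, and \cite{LMX22} describes how thresholds approach an accumulation point of the first order.

Less is known for several divisors. Libgober and Musta\c{t}\u{a} \cite{LM11} treat smooth germs. Using generic limits of power series, they show that a limit of threshold polytopes is a threshold polytope, contained in almost every term of the sequence. Han, Li and Qi \cite{HLQ21} prove ACC for threshold polytopes on log canonical pairs, and leave open whether a limit is a polytope. The difficulty is that the number of facets is unbounded, and ACC does not prevent the limit from having infinitely many vertices. We answer this question in (\ref{dcc}). The existence of decreasing subsequences is also stronger than ACC, since it excludes infinite families of pairwise incomparable polytopes. For monomial ideals it follows from \cite{Maclagan01}; as far as we know it is new for divisors on smooth varieties.

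The outline of our induction comes from \cite{MP04}, which builds on \cite{Alexeev94}: pass to a numerically trivial pair, reduce to Picard number one, and use either boundedness or the two ray game. We rely on ACC and effective birationality from \cite{HMX14}, and on the boundedness of Fano varieties \cite{Birkar21}. What we add is an inequality for limits of supporting hyperplanes, (\ref{key}), and a way of running the induction which keeps track of a whole hyperplane rather than one coefficient.

\section{Sketch of the proof of (\ref{main})}

Suppose that the affine function $\ell_i$ is non-negative on a threshold polytope $P_i$ and vanishes at $b_i\in P_i$, and that $\ell_i$ converges to $\ell$. We show that
\[
\ell(b_i)\le0\qquad\text{for all large $i$.}
\]
For $r=1$ this is ACC. For $r>1$ it rules out curved limits: if tangent lines to a strictly convex arc converge, the points of tangency lie strictly on the inner side of the limiting line. By elementary convex geometry the inequality forces limits to be polytopes, and it also produces decreasing subsequences.

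To prove it, extract a divisor of log discrepancy zero and apply adjunction. We obtain a Fano variety $S$, a boundary $\Delta$ with standard coefficients and divisors $D_j$, such that $\ell_i(x)$ is proportional to the degree of $-(K_S+\Delta+\sum x_jD_j)$. There are three cases.

If the pair at $x=b_i$ is not kawamata log terminal, the two ray game writes $\ell_i$ as a sum of two functions of the same kind in lower dimension. Both vanish at $b_i$, so we may apply induction and add.

If the log discrepancy of $(S,\Delta)$ is bounded away from zero, then $S$ is bounded and there are only finitely many possibilities for the hyperplane $\ell_i=0$.

In the remaining case we find $G\sim -N(K_S+\Delta)$, with $N$ independent of $i$, whose log canonical threshold is very small. Exchanging a small part of the boundary for a multiple of $G$ puts us in the first case, with one more variable. As $N$ is fixed, the inequality in $r+1$ variables is equivalent to the one we want. As the coefficient of $G$ tends to zero, $G$ leaves no trace in the limit.

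\section{Definitions and statement of results}

We work over $\mathbb C$, and $\N$ contains zero. Throughout, $\Lambda\subset[0,\infty)$ is a set which satisfies DCC, contains $\N$ and is closed under addition. Every DCC set of non-negative numbers lies in such a set. We write $D(x)=\sum_{j=1}^r x_jD_j$, and $a(E,X,B)$ for the log discrepancy. A vector is \emph{positive} if all its coordinates are. Decreasing sequences need not be strictly decreasing.

\begin{definition}
For a log canonical pair $(X,B)$ and effective $\R$-Cartier divisors $D_1,\dots,D_r$, put
\[
P(X,B;D)=\{\,x\in\R_{\ge0}^r \mid (X,B+D(x))\text{ is log canonical}\,\}.
\]
We allow $X$ to be a finite disjoint union of varieties of the same dimension. Let $\cP_n(\Lambda)$ be the set of all $P(X,\Delta;D)$, where $\dim X=n$, $\Delta$ is reduced, and the $D_j$ are non-zero with coefficients in $\Lambda$. Put $\cP_n=\cP_n(\N)$.

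An affine function $\ell$ \emph{supports} $P$ at $b\in P$ if $\ell\ge0$ on $P$ and $\ell(b)=0$.
\end{definition}

The polytope $P$ is cut out of the orthant by the functions $a_E(x)=a(E,X,B+D(x))$, for finitely many $E$. If $x\in P$ and $0\le y\le x$ then $y\in P$. The members of $\cP_n(\Lambda)$ are uniformly bounded, and $\cP_n(\Lambda)$ is closed under finite intersections. The members of $\cP_n$ are rational and lie in the unit cube, which itself belongs to $\cP_n$.

\begin{theorem}\label{key}
Suppose that $\ell_i$ supports $P_i\in\cP_n(\Lambda)$ at $b_i$, and that $\ell_i$ converges to $\ell$. Then $\ell(b_i)\le0$ for all large $i$.
\end{theorem}

\begin{theorem}\label{poly}
Let $n\ge2$.
\begin{enumerate}
\item Every sequence in $\cP_n$ has a decreasing subsequence.
\item The intersection $P$ of a decreasing sequence $P_i\in\cP_n$ is a rational polytope.
\item Suppose that $P$ has non-empty interior, and that $F$ is a new facet of $P$, meaning that its hyperplane supports no $P_i$. Then $F$ is covered by finitely many facets of members of $\cP_{n-1}$, all lying in this hyperplane.
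\item Conversely, every $R\in\cP_{n-1}$ is the intersection of a decreasing sequence $P_i\in\cP_n$ such that $R\cap(0,1)^r$ lies in the interior of every $P_i$.
\end{enumerate}
\end{theorem}

If $P$ has empty interior then it spans a coordinate subspace, and (3) applies after discarding the other divisors. By (4), every facet in dimension $n-1$ is a new facet of some limit, unless it lies on the boundary of the unit cube. This accounts for the exclusion of the number one in \cite{MP04}.

Since $\cP_n$ is countable, (2) shows that the intersection of \emph{any} non-empty family in $\cP_n$ is a rational polytope. Applied to the members containing a given real point, this recovers the uniform rational polytopes of \cite{HLS19} for $\Q$-Cartier divisors. In the generality of \cite{HLQ21} we have

\begin{theorem}\label{dcc}
Let $P_i=P(X_i,B_i;D_i)$, where $\dim X_i=n$, the $D_{ij}$ are non-zero, and the coefficients of $B_i$ and $D_{ij}$ belong to a fixed DCC set. Then $P_i$ has a decreasing subsequence. If $P_i$ converges to $P$ in the Hausdorff metric, then $P$ is a polytope and $P\subset P_i$ for all large $i$.
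\end{theorem}

We return to single thresholds. Let $1\in I\subset[0,1]$ and $\emptyset\ne J\subset(0,\infty)$. Denote by $T_n(I,J)$ the set of positive log canonical thresholds of $\R$-Cartier divisors $M\neq0$ on log canonical pairs $(X,B)$ of dimension $n$, where the coefficients of $B$ lie in $I$ and those of $M$ in $J$. For $n\ge2$ this set does not change if we close $I$ and $J$ under addition, keeping in the case of $I$ only the sums which are at most one, see (\ref{sums}). We therefore assume that this has been done. A bar denotes topological closure.

\begin{definition}
$T_n^*(I,J)$ is the set of $c>0$ for which there is a log canonical pair
\[
\Bigl(X,\ \Delta+\sum(\beta_j+c\mu_j)D_j\Bigr)
\]
of dimension $n$, with $\Delta$ reduced and the $D_j$ effective, integral and $\Q$-Cartier, such that
\begin{enumerate}
\item some log canonical centre is contained in every $D_j$,
\item $\beta_j\in\bar I\cup\{0\}$ and $\mu_j\in\bar J\cup\{0\}$, with some $\mu_j\ne0$, and
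\item some $\beta_j$ is an accumulation point of $I$, or some $\mu_j$ is an accumulation point of $J$.
\end{enumerate}
We call $c$ \emph{exceptional} if $1/c$ is an isolated point of $J$ and is not a sum of two elements of $J$.
\end{definition}

\begin{theorem}\label{scalar}
Let $n\ge2$. Suppose that $I$ satisfies DCC and that $\inf J>0$.
\begin{enumerate}
\item The closure of $T_n(I,J)$ in $(0,\infty)$ is $T_n(\bar I,\bar J)$.
\item Every positive accumulation point of $T_n(I,J)$ belongs to
\[
T_{n-1}(\bar I,\bar J)\cup T_n^*(I,J),
\]
and every element of this union which is not exceptional is an accumulation point.
\item If $J$ satisfies DCC, an exceptional number $c$ is an accumulation point of $T_n(I,J)$ if and only if it is one of $T_n(I,J-\{1/c\})$, and this is decided by \textup{(2)}.
\end{enumerate}
\end{theorem}

If $J=\N-\{0\}$, the only exceptional number is one. If moreover $I$ accumulates only at one, then $T^*_n\subset T_{n-1}$ by adjunction, and we recover \cite[1.11]{HMX14}. In (1) and (2) the set $J$ need not satisfy DCC. The hypothesis on $I$, however, cannot be omitted.

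\begin{example}
Let $I$ be generated by the numbers $1/2+1/k$, $k\ge2$. The example of \S1 shows that $T_2(I,\N-\{0\})$ contains $1-m/k$ whenever $3\le m<k$ and $m$ is odd. It is therefore dense in $[0,1]$, although $\bar I$ is countable.
\end{example}

One question remains open. We do not know whether the limit $P$ in (\ref{poly}) always belongs to $\cP_n$, as it does for smooth germs by \cite{LM11}.

\section{From local to global and back}

\begin{definition}
A triple $(S,\Delta;D)$ is \emph{admissible} if $S$ is normal, $K_S+\Delta$ and the $D_j$ are $\R$-Cartier, and for every prime divisor on $S$ one of the following holds:
\begin{enumerate}
\item its coefficient in $\Delta$ is $1-1/m$ for a positive integer $m$, and its coefficient in each $D_j$ lies in $\frac1m\Lambda$; or
\item its coefficient in $\Delta$ is one, and its coefficient in each $D_j$ is zero.
\end{enumerate}
\end{definition}

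\begin{lemma}\label{adj}
Let $(Y,\Delta;D)$ be admissible, with $Y$ $\Q$-factorial. Suppose that $(Y,\Delta+D(b))$ is log canonical for some positive $b$. If $E^\nu$ is the normalisation of a component $E$ of $\lfloor\Delta\rfloor$, then $(E^\nu,\Diff(\Delta-E);D|_{E^\nu})$ is admissible.
\end{lemma}

\begin{proof}
Let $Z\subset Y$ be the image of a prime divisor on $E^\nu$. If $Z$ is a log canonical centre of $(Y,\Delta)$, the coefficient of the different is one, and no $D_j$ contains $Z$ because $b$ is positive.

Otherwise $(Y,\Delta)$ is purely log terminal at the generic point of $Z$. By \cite[16.6]{Kollaretal} there is an integer $m_0$ such that every Weil divisor has index dividing $m_0$ there, and the coefficient of the different is
\[
1-\frac1{m_0}+\frac1{m_0}\sum_s k_s\Bigl(1-\frac1{m_s}\Bigr)<1.
\]
The sum is over the components of $\Delta-E$ containing $Z$, and $k_s\ge1$, $m_s\ge2$ are integers. So there is at most one term, and it has $k_1=1$. Putting $m_1=1$ if there is none, the coefficient equals $1-1/(m_0m_1)$. The coefficients of $D_j|_{E^\nu}$ lie in $\frac1{m_0m_1}\Lambda$.
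\end{proof}

The next definition is a version of condition B of \cite{MP04} which records the hyperplane.

\begin{definition}\label{B}
For $d\ge0$, let $\cB_d$ be the set of pairs $(\ell,b)$, where $b\in\R^r$ is positive, $\ell$ is an affine function with $\ell(b)=0$, and either
\begin{enumerate}
\item $\ell$ is a non-negative multiple of $1-\sum k_jx_j$, with $k_j\in\Lambda$; or
\item there are an admissible triple $(S,\Delta;D)$, with $S$ projective and $1\le\dim S\le d$, and a big $\R$-Cartier divisor $H$, such that $(S,\Delta+D(b))$ is log canonical and
\[
-(K_S+\Delta+D(x))\equiv\ell(x)H\qquad\text{for all $x$}.
\]
\end{enumerate}
The number $r$ is arbitrary. In case (2) we call the triple a \emph{model} of $(\ell,b)$. It has \emph{rank one} if $S$ is $\Q$-factorial and kawamata log terminal, of Picard number one.
\end{definition}

In both cases $\ell=\ell(0)-\sum w_jx_j$, with $w_j\ge0$ and $\ell(0)=\sum w_jb_j$. In particular $\ell(0)>0$ unless $\ell=0$. We will often use the consequence that if a sequence of sums of such functions is bounded, then so are the summands.

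\begin{lemma}\label{down}
Let $P(X,\Delta;D)\in\cP_n(\Lambda)$ contain the positive vector $b$. If $E$ is a divisor over $X$ with $a_E(b)=0$, then $(a_E,b)\in\cB_{n-1}$.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine. No $D_j$ contains a log canonical centre of $(X,\Delta)$. So on a $\Q$-factorial divisorially log terminal modification of $(X,\Delta)$ the pullback of $D_j$ is its strict transform, and we may assume that $X$ is $\Q$-factorial and kawamata log terminal.

If $E$ is a divisor on $X$ we are in case (\ref{B}.1). Otherwise apply \cite[1.4.3]{BCHM10} to $(X,(1-\eta)(\Delta+D(b)))$, for small $\eta>0$. We get $\pi\colon Y\to X$ extracting only $E$, with $Y$ $\Q$-factorial, of relative Picard number one, and with $-E$ relatively ample. Writing a subscript $Y$ for strict transforms,
\[
K_Y+\Delta_Y+E+D_Y(x)=\pi^*(K_X+\Delta+D(x))+a_E(x)E.
\]
By (\ref{adj}), a component of the general fibre of $E^\nu\to\pi(E)$ gives a model, with $H$ the restriction of $-E$.
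\end{proof}

The following is the argument of \cite[5.1]{MP04}.

\begin{lemma}\label{rank}
If $d\ge1$ and $(\ell,b)\in\cB_d-\cB_{d-1}$, then $(\ell,b)$ has a model of rank one and dimension $d$.
\end{lemma}

\begin{proof}
Take any model. As in the last proof we may assume that $S$ is $\Q$-factorial and kawamata log terminal. Since $\ell(0)>0$, the divisor $-K_S$ is big, so by \cite{BCHM10} a $K_S$-MMP ends with a Mori fibre space. Each step preserves admissibility, the numerical relation and the bigness of $H$. The pair at $b$ stays log canonical, because it is numerically trivial. The general fibre of the Mori fibre space is again a model. As $(\ell,b)\notin\cB_{d-1}$, the base is a point.
\end{proof}

\begin{lemma}\label{up}
Let $\Lambda=\N$, and let $(\ell,b)\in\cB_d$ with $\ell\ne0$. Then there are a log canonical pair $(X,\Delta)$ of dimension $d+1$, with $\Delta$ reduced, and effective integral $\Q$-Cartier divisors $D_j$, such that $\ell$ supports $P(X,\Delta;D)$ at $b$. Some log canonical centre of $(X,\Delta+D(b))$ lies on every $D_j$ with $w_j>0$.
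\end{lemma}

\begin{proof}
We can raise the dimension by taking a product with $\A^1$. In case (\ref{B}.1) take $X=\A^1$ and $D_j=k_j\cdot\{0\}$. By (\ref{rank}) we may otherwise assume that there is a model of rank one.

We follow \cite[6.2, 6.3]{MP04}. The cone over a projectively normal embedding of $S$ is $\Q$-factorial. With respect to the cone over $\Delta+D(x)$, the blow up of the vertex has log discrepancy a fixed positive multiple of $\ell(x)$, and for $x=b$ the pair is log canonical. Now work near the vertex. For each component of the boundary with coefficient $1-1/m$, first make it Cartier by a cover which is \'etale in codimension one, and then extract an $m$th root of its equation. The log pullback of $\Delta$ becomes reduced and the $D_j$ become integral. These covers do not change the set of $x$ for which the pair is log canonical, and a point over the vertex is a log canonical centre at $x=b$.
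\end{proof}

\section{Splitting by the two ray game}

\begin{lemma}\label{split}
Suppose that $(\ell,b)$ has a model $(S,\Delta;D)$ of rank one and dimension $d$, and that $(S,\Delta+D(b))$ is not kawamata log terminal. Then $\ell=\ell'+\ell''$, where $(\ell',b)$ and $(\ell'',b)$ belong to $\cB_{d-1}$.
\end{lemma}

\begin{proof}
We may assume that $\ell\ne0$. Put $B=\Delta+D(b)$.

\emph{Case 1: $\Delta$ has a component $E$ of coefficient one.} We show that $(\ell,b)\in\cB_{d-1}$. If $d\ge2$, restrict to $E^\nu$ and apply (\ref{adj}). If $d=1$, then $S=\mathbb P^1$ and $\deg\Delta<2$, so $\Delta=E+(1-1/m)p$ for some point $p$ and some $m\ge1$. Thus $\ell$ is a positive multiple of $1-\sum (m\deg D_j)x_j$, and $m\deg D_j\in\Lambda$.

\emph{Case 2: $\lfloor\Delta\rfloor=0$, but $B$ has a component $E$ of coefficient one.} The coefficient of $E$ in $\Delta+D(x)$ is $1-\lambda(x)/m$, where $\lambda=1-\sum k_jx_j$ with $k_j\in\Lambda$, and $\lambda(b)=0$. Remove $E$ from every $D_j$, and raise its coefficient in $\Delta$ to one. This does not change $B$. If $E\equiv m\theta H$, the new triple is a model of $(\ell-\theta\lambda,b)$, and Case 1 applies to it. As $(\theta\lambda,b)\in\cB_0$, we are done.

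\emph{Case 3: there is an exceptional divisor $E$ with $a(E,S,B)=0$.} Extract $E$ by $\pi\colon Y\to S$, as in (\ref{down}). Then $Y$ is $\Q$-factorial of Picard number two. For small $\eta>0$ the log pullback of $(1-\eta)B$ is effective, so $Y$ is of Fano type. By \cite{BCHM10} we may run a $(-E)$-MMP. It does not contract $E$, and it ends with a Mori fibre space $Y'\to T$ on which $E$ is relatively ample. For a curve $C$ on $Y$ put
\[
\ell_C(x)=-(K_Y+\Delta_Y+E+D_Y(x))\cdot C.
\]
Every $\ell_C$ vanishes at $b$.

We use three curves. Let $C_0$ be a general complete intersection curve on $S$, let $C_1$ be a curve contracted by $\pi$, and let $C_2$ be a general complete intersection curve in a general fibre of $Y'\to T$. The curves $C_0$ and $C_2$ avoid any given subset of codimension two, so we may regard them as curves on $Y$. The signs of $(\pi^*H\cdot C,\ E\cdot C)$ for $C_0$, $C_1$, $C_2$ are
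\[
(+,0),\qquad(0,-),\qquad(+,+).
\]
Hence $C_0$ is numerically a positive combination of $C_1$ and $C_2$. Since $\ell_{C_0}$ is a positive multiple of $\ell$, it suffices to show that $(\ell_{C_1},b)$ and $(\ell_{C_2},b)$ belong to $\cB_{d-1}$.

A component of the general fibre of $E^\nu\to\pi(E)$ gives a model of the first, by (\ref{adj}). The general fibre of $Y'\to T$ gives a model of the second. If $T$ is not a point, this model has dimension less than $d$. If $T$ is a point, it has rank one and Case 1 applies.
\end{proof}

\section{Creating a log canonical place}

We use two results on linear systems. The first is \cite[1.3]{HMX14}: given $d$ and a DCC set, there is an integer $m$ such that $\lfloor m(K_W+\Theta)\rfloor$ defines a birational map whenever $(W,\Theta)$ is a projective log canonical pair of dimension $d$, with coefficients in this set, and $K_W+\Theta$ is big. The second follows from \cite[2.3.4]{HMX13}: let $S$ be a $\Q$-factorial projective variety of dimension $d$, let $A$ be an integral divisor defining a birational map, and let $L$ be a $\Q$-divisor with $L-(2d+1)A$ ample. Then $|K_S+\lceil L\rceil|$ is non-empty.

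The rounding argument in the next proof is also taken from \cite{HMX14}.

\begin{lemma}\label{bir}
Fix $d$ and a DCC set $1\in I\subset[0,1]$. There are a positive integer $m$ and $\epsilon\in(0,1)$ with the following property. Let $S$ be a $\Q$-factorial projective variety of dimension $d$ and Picard number one. Let $(S,B)$ be kawamata log terminal with $K_S+B\equiv0$, and let $\Theta\ge B$, $\Theta\ne B$, have coefficients in $I$. Then
\begin{enumerate}
\item $K_S+(1-\epsilon)\Theta$ is ample,
\item $\lfloor m(K_S+\Theta)\rfloor$ defines a birational map, and
\item for every prime divisor $E$ over $S$ there is a rational function $\varphi$ such that $G_0=\dv\varphi+m(K_S+\Theta)$ is effective and $\ord_EG_0\ge m(\epsilon-a(E,S,\Theta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$ by \cite[1.3]{HMX14}, for the DCC set of all $(1-1/k)\theta$ with $k$ a positive integer and $\theta\in I$. As $I$ satisfies DCC, there is $\epsilon\in(0,1)$ with $\lceil m\theta\rceil-1\le(1-\epsilon)m\theta$ for all $\theta\in I$.

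Let $W\to S$ be a log resolution of $(S,\Theta)$ on which $E$ is a divisor. Let $\Theta_W$ be the strict transform of $\Theta$ plus the reduced exceptional divisor, and let $B_W$ be the log pullback of $B$. Then $K_W+\Theta_W\equiv\Theta_W-B_W$. The right hand side is effective, and its support contains that of the pullback of the ample divisor $\Theta-B$. So $K_W+\Theta_W$ is big, and so is $K_W+(1-1/k)\Theta_W$ for large $k$. Now
\[
\lfloor m(1-1/k)\Theta_W\rfloor\le m(1-\epsilon)\Theta_W,
\]
so $\lfloor m(K_W+(1-\epsilon)\Theta_W)\rfloor$ defines a birational map. Pushing forward gives (1) and (2).

Let $\varphi$ be a non-zero section of this divisor. The coefficient of $E$ in $\dv\varphi+mK_W$ is at least $-m(1-\epsilon)$. Adding $m(1-a(E,S,\Theta))$ to this coefficient gives $\ord_EG_0$, whence (3).
\end{proof}

\begin{lemma}\label{tie}
Fix $d$, $\Lambda$ and $C>0$. There are a positive integer $N$ and $\eta>0$ with the following property. Let $(S,\Delta;D)$ be a model of $(\ell,b)$, of rank one and dimension $d$, where $\ell=1-\sum w_jx_j$ and $\sum w_j\le C$. Suppose that $(S,\Delta+D(b))$ is kawamata log terminal, and let $E$ be a prime divisor over $S$ with $a(E,S,\Delta)\le\eta$.

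Then there is an effective divisor $G=\dv\psi-N(K_S+\Delta)$ with $\ord_EG\ge\eta$. The triple stays admissible when $G$ is added to $D_1,\dots,D_r$.
\end{lemma}

\begin{proof}
Put $L=-(K_S+\Delta)$, and let $\delta$ be the least positive element of $\Lambda$. Form $\Theta$ from $\Delta$ by raising the coefficient of every component of $\sum D_j$ to one. By admissibility $\Theta-\Delta\le\delta^{-1}\sum D_j$, and so $(C/\delta)L-(K_S+\Theta)$ is ample.

Apply (\ref{bir}) to $B=\Delta+D(b)$, with $I$ the set of standard coefficients. We get $m$ and $\epsilon$, depending only on $d$, and a divisor $G_0$. Put $\eta=\epsilon/2$. As $a(E,S,\Theta)\le a(E,S,\Delta)\le\eta$, we have $\ord_EG_0\ge\eta$.

Fix an integer $N\ge(2d+2)mC/\delta$, and put
\[
A=\lfloor m(K_S+\Theta)\rfloor,\qquad Q=NL-m(K_S+\Theta).
\]
Then $Q+L-(2d+1)A$ is ample, so $K_S+\lceil Q+L\rceil=\lceil Q-\Delta\rceil$ has a non-zero section $\varphi'$. Along a prime divisor of coefficient $1-1/k$ in $\Delta$, the coefficient of $Q$ lies in $\frac1k\Z$. Hence $\lceil Q-\Delta\rceil=\lfloor Q\rfloor$, and $\dv\varphi'+Q\ge0$. Take $G=G_0+\dv\varphi'+Q$. Its coefficient along the same prime divisor lies in $\frac1k\N$, which gives the last assertion.
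\end{proof}

\section{Proof of (\ref{key})}

For a pair $(\ell,b)$ with $b\ge0$, let $(\ell^+,b^+)$ be its restriction to the coordinate subspace of those $j$ with $b_j>0$.

\begin{proposition}\label{ind}
Let $(\ell_i,b_i)\in\cB_d$ be a sequence, in a fixed number of variables, which converges to $(\ell,b)$.
\begin{enumerate}
\item $\ell(b_i)\le0$ for all large $i$.
\item If $\Lambda=\N$, then $\ell^+$ is a finite sum of functions $\lambda$ with $(\lambda,b^+)\in\cB_d$. If $d\ge1$ we may replace $\cB_d$ by $\cB_{d-1}$, unless infinitely many $\ell_i$ are positive multiples of $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$, for all $r$ simultaneously. We are free to pass to subsequences, since a counterexample to (1) has a subsequence on which $\ell(b_i)>0$ for every $i$.

If $\ell(0)=0$, then $\ell=-\sum w_jx_j$ with $w_j\ge0$. So (1) is clear, and $\ell(b)=0$ forces $\ell^+=0$. We may therefore rescale so that
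\[
\ell_i=1-\sum_j w_{ij}x_j.
\]

\emph{Step 1.} Suppose that the $w_{ij}$ belong to a DCC set. We may assume that they are non-decreasing in $i$, and then $\ell(b_i)\le\ell_i(b_i)=0$. This proves (1) for $d=0$. If $d=0$ and $\Lambda=\N$, the $w_{ij}$ are bounded integers, so $\ell_i=\ell$ for large $i$ and (2) follows.

Let $d\ge1$. By (\ref{rank}) and induction we may assume that each $(\ell_i,b_i)$ has a model $(S_i,\Delta_i;D_i)$ of rank one and dimension $d$.

\emph{Step 2.} Suppose that no $(S_i,\Delta_i+D_i(b_i))$ is kawamata log terminal. By (\ref{split}), $\ell_i=\ell_i'+\ell_i''$, with $(\ell_i',b_i)$ and $(\ell_i'',b_i)$ in $\cB_{d-1}$. The summands are bounded, so we may assume that they converge. Apply induction to each and add. This proves (1), and (2) with $\cB_{d-1}$.

\emph{Step 3.} Suppose that every $(S_i,\Delta_i)$ is $\epsilon$-log canonical, for a fixed $\epsilon>0$. As $-(K_{S_i}+\Delta_i)$ is ample, the $S_i$ form a bounded family by \cite[1.1]{Birkar21}. Choose very ample divisors $H_i$ with $-K_{S_i}\cdot H_i^{d-1}$ bounded. The coefficients $1-1/m$ of $\Delta_i$ have $m\le1/\epsilon$; let $M$ be a common multiple of these $m$. Then $-(K_{S_i}+\Delta_i)\cdot H_i^{d-1}$ is a bounded positive element of $\frac1M\Z$, and $D_{ij}\cdot H_i^{d-1}\in\frac1M\Lambda$. So the $w_{ij}$ belong to a DCC set, and Step 1 gives (1).

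If $\Lambda=\N$, the $w_{ij}$ take finitely many values, so $\ell_i=\ell$ for large $i$. The log canonical threshold of $D_i(b)$ with respect to $(S_i,\Delta_i)$ is at least $\min_{b_j>0}b_{ij}/b_j$, which tends to one. The coefficients of $\Delta_i$ and $D_i(b)$ lie in fixed DCC sets, so these thresholds satisfy ACC by \cite[1.1]{HMX14}. Hence $(S_i,\Delta_i+D_i(b))$ is log canonical for large $i$, and $(\ell^+,b^+)\in\cB_d$. This proves (2).

\emph{Step 4.} It remains to treat the case where every $(S_i,\Delta_i+D_i(b_i))$ is kawamata log terminal, and there are divisors $E_i$ over $S_i$ with $a_i=a(E_i,S_i,\Delta_i)\to0$. The $w_{ij}$ are bounded, so (\ref{tie}) provides divisors $G_i$, with $N$ and $\eta$ independent of $i$. Let $\tau_i$ be the largest $t\in[0,1]$ for which the numerically trivial pair
\[
\Bigl(S_i,\ \Delta_i+(1-t)D_i(b_i)+\frac tNG_i\Bigr)
\]
is log canonical. Then $0<\tau_i\le Na_i/\eta$. So $\tau_i\to0$, and for large $i$ the pair at $t=\tau_i$ is not kawamata log terminal. Introduce a variable $z$ for the coefficient of $G_i$, and put
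\[
\tilde\ell_i(x,z)=\ell_i(x)-Nz,\qquad \tilde b_i=\bigl((1-\tau_i)b_i,\ \tau_i/N\bigr).
\]
These converge to $\tilde\ell=\ell-Nz$ and $\tilde b=(b,0)$, and Step 2 applies to them. Since $\ell(0)=1$,
\[
\tilde\ell(\tilde b_i)=(1-\tau_i)\ell(b_i),
\]
which gives (1). Since $(\tilde\ell^+,\tilde b^+)=(\ell^+,b^+)$, we also get (2) with $\cB_{d-1}$.
\end{proof}

\begin{proof}[Proof of (\ref{key})]
Suppose not. Passing to a subsequence, we may assume that $\ell(b_i)>0$ for all $i$, that $b_i$ converges, and that the set of $j$ with $b_{ij}=0$ is constant. Note that $b_i\neq0$, since otherwise $\ell(0)=\lim\ell_i(0)=0$. Discarding the divisors with $b_{ij}=0$, we may assume that $b_i$ is positive.

By Farkas' lemma and Carath\'eodory's theorem, $\ell_i$ is a non-negative combination of at most $r$ functions $a_E$ vanishing at $b_i$. By (\ref{down}), $\ell_i=\sum_{s=1}^r\lambda_{is}$ with $(\lambda_{is},b_i)\in\cB_{n-1}$. The summands are bounded, so we may assume that they converge. Applying (\ref{ind}.1) to each and adding, we get a contradiction.
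\end{proof}

\section{Some convex geometry}

Let $V$ be a Euclidean space, identified with its dual. A \emph{supporting pair} of a closed convex cone $C\subset V$ is a pair $(\ell,u)$ with $\ell\in C^\vee$, $u\in C$ and $\ell(u)=0$. Equivalently, $u$ is the point of $C$ nearest to $u-\ell$. Cones converge if their intersections with the unit ball converge in the Hausdorff metric. Every sequence of cones has a convergent subsequence, and nearest points depend continuously on the cone.

\begin{definition}
A sequence of cones $C_i$ is \emph{tame} if the following holds for every subsequence: whenever $(\ell_i,u_i)$ is a supporting pair of $C_i$ and $\ell_i\to\ell$, we have $\ell(u_i)\le0$ for all large $i$.
\end{definition}

\begin{lemma}\label{convex}
Let $C_i$ be a tame sequence of polyhedral cones converging to $C$. Then
\begin{enumerate}
\item $C$ is polyhedral,
\item $C\subset C_i$ for all large $i$, and
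\item $C_i$ has a decreasing subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity of nearest points, every supporting pair of $C$ is a limit of supporting pairs of the $C_i$. We claim that every $\ell\in C^\vee$ has a neighbourhood $U$ such that $\ell(u)=0$ for every supporting pair $(\ell',u)$ of $C$ with $\ell'\in U$. If not, there are supporting pairs $(\ell_k,u_k)$ of $C$ with $\ell_k\to\ell$ and $\ell(u_k)>0$. Approximating the $k$th pair closely enough by a supporting pair of some $C_{i_k}$ contradicts tameness.

The unit vectors of $C^\vee$ lying in the span of $C$ form a compact set. By the claim, there are finitely many of them whose kernels cover the relative boundary of $C$. These cut $C$ out of its span. Hence (1).

For (2) it is now enough to show that a given $u\in C$ lies in $C_i$ for large $i$. Suppose that $u\notin C_i$ along a subsequence. Let $u_i$ be the point of $C_i$ nearest to $u$, and put $\ell_i=(u_i-u)/|u_i-u|$. Then $(\ell_i,u_i)$ is a supporting pair, $u_i\to u$, and we may assume that $\ell_i\to\ell$. Thus $\ell(u)=0$, and
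\[
\ell(u_i)=|u_i-u|\,\langle\ell,\ell_i\rangle>0
\]
for large $i$. This contradicts tameness.

We prove (3) by induction on $\dim V$. If $C=\{0\}$, then $C_i=\{0\}$ for large $i$. Otherwise let $v_1,\dots,v_m$ be non-zero generators of $C$. For each $k$, the images of the $C_i$ in $V/\R v_k$ form a tame sequence of polyhedral cones, because their supporting pairs lift to supporting pairs of $C_i$. By induction and (2), after passing to a subsequence, $C\subset C_i$ for all $i$ and each sequence $C_i+\R v_k$ is decreasing.

Fix $i$, and let $\ell\ge0$ be one of the finitely many inequalities defining $C_i$. If $\ell(v_k)=0$ for some $k$, then $\ell\ge0$ on $C_i+\R v_k$, and hence on $C_j$ for all $j\ge i$. Otherwise $\ell>0$ on $C-\{0\}$, and then $\ell\ge0$ on $C_j$ for large $j$, by convergence. So $C_j\subset C_i$ for all large $j$, and (3) follows.
\end{proof}

By (\ref{key}), the cones over $\{1\}\times P_i$ form a tame sequence, for any $P_i\in\cP_n(\Lambda)$. Thus (\ref{convex}) gives

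\begin{proposition}\label{wqo}
Every sequence in $\cP_n(\Lambda)$ has a decreasing subsequence, and the intersection of a decreasing sequence is a polytope.
\end{proposition}

\begin{proof}[Proof of (\ref{dcc})]
Choose $\Lambda$ containing the coefficients. Passing to a subsequence, we may assume that the set of $j$ for which $D_{ij}$ contains a log canonical centre of $(X_i,B_i)$ is constant. These coordinates vanish on $P_i$, and we discard them. We may then replace $(X_i,B_i)$ by a $\Q$-factorial divisorially log terminal modification. Adding a copy of $\A^n$ with a hyperplane as boundary, we may assume that $B_i\ne0$.

Now $P_i$ is the slice $x_0=1$ of $P(X_i,0;B_i,D_{i1},\dots,D_{ir})\in\cP_n(\Lambda)$. By (\ref{wqo}), $P_i$ has a decreasing subsequence whose intersection is a polytope. If $P_i$ converges to $P$, this intersection is $P$. As the same holds for every subsequence, $P\subset P_i$ for all large $i$.
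\end{proof}

\begin{proof}[Proof of (\ref{poly})]
(\ref{wqo}) gives (1), and shows that $P$ is a polytope. For (2) and (3) we may assume that $P$ has non-empty interior. Let $F$ be a facet not lying in a coordinate hyperplane. It has an equation $\ell=0$, where $\ell(0)=1$. Call a point $b$ of the relative interior of $F$ \emph{general} if it lies on no rational hyperplane, except possibly $\ell=0$. General points are positive, and they are dense in $F$.

Fix a general $b$. Let $b_i$ be the point where the ray through $b$ leaves $P_i$, and let $\ell_i$ be a multiple of some $a_E$ with $\ell_i(b_i)=0$ and $\ell_i(0)=1$. Then $b_i\to b$. The $\ell_i$ are bounded, as $b$ is positive, and any limit of them supports $P$ at $b$. So $\ell_i\to\ell$. By (\ref{down}), $(\ell_i,b_i)\in\cB_{n-1}$.

If $\ell_i=\ell$ for some $i$, then $\ell$ is rational and $F$ is not new. Otherwise (\ref{ind}.2) gives a non-zero $\lambda$ with $(\lambda,b)\in\cB_{n-2}$. As $\Lambda=\N$, the hyperplane $\lambda=0$ is rational. As $b$ is general, $\lambda$ is a positive multiple of $\ell$. So $\ell$ is rational in this case too, and we have (2).

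Now let $F$ be new. Apply (\ref{up}) and intersect with the unit cube. We see that every general $b$ lies in a member of the family $\mathcal F$ of those $R\in\cP_{n-1}$ on which $\ell\ge0$. By (\ref{wqo}), $\mathcal F$ has no infinite strictly increasing chain and no infinite antichain. So each member lies in one of finitely many maximal members. A rational polytope in $\mathcal F$ which contains a general point has a facet in the hyperplane $\ell=0$. Thus finitely many such facets cover the general points of $F$, and hence cover $F$. This is (3).

For (4), let $R=P(X,\Delta;D)$. Passing to an affine cover, and then to covers which are \'etale in codimension one, we may assume that $D_j=\dv f_j$. Let $z$ be the coordinate on $\A^1$, and for general constants $\gamma_j$ put
\[
X'=X\times\A^1,\qquad\Delta'=\Delta\times\A^1,\qquad D_j'=\dv(f_j+\gamma_jz^i),\qquad P_i=P(X',\Delta';D').
\]
Take $b\in R$. By inversion of adjunction \cite{Kawakita07}, $(X',\Delta'+D'(b)+\dv z)$ is log canonical near $z=0$. In particular no log canonical centre of $(X',\Delta'+D'(b))$ lies in $z=0$. Away from $z=0$, the $D_j'$ are general members of free linear systems. So $b\in P_i$. If moreover $b\in(0,1)^r$, then no $D'_j$ contains a log canonical centre, and $b$ is interior to $P_i$.

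Finally, let $E$ be a divisor over $X$, and put $w=\max_j\ord_Ef_j$. The monomial valuation with weight one along $E\times\A^1$ and weight $w/i$ along $z=0$ shows that $a_E\ge-w/i$ on $P_i$. So $P_i$ converges to $R$, and by (1) we may pass to a decreasing subsequence.
\end{proof}

\section{Proof of (\ref{scalar})}

We first justify closing $I$ and $J$ under addition. Write $I_+$ and $J_+$ for the resulting sets.

\begin{lemma}\label{sums}
If $n\ge2$, then $T_n(I,J)=T_n(I_+,J_+)$.
\end{lemma}

\begin{proof}
Let $c\in T_n(I_+,J_+)$ be the threshold of $M$ on $(X,B)$. After a divisorially log terminal modification, we may assume that $X$ is $\Q$-factorial. Write $B=D(\beta)$ and $M=D(\mu)$, where the $D_j$ are prime, possibly repeated, and each $(\beta_j,\mu_j)$ lies in $I\times\{0\}$ or in $\{0\}\times J$. Put $b=\beta+c\mu$, and let $Z\subset M$ be a log canonical centre of $(X,D(b))$.

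If $Z$ is a divisor, the $b_j$ with $D_j=Z$ add up to one. For each such $j$ take two general lines through the origin of $\A^2$, and multiply by $\A^{n-2}$.

Otherwise work near the generic point of $Z$, on a cover which is \'etale in codimension one and on which $D_j=\dv f_j$. Replace $f_j$ by a general element of the ideal $(f_j)+\mathcal I_Z^k$, for large $k$. As $b_j\le1$, the pair stays log canonical, and $Z$ stays a log canonical centre. By Bertini's theorem the new divisors are reduced and have no common component.

In both cases the threshold is $c$, and the coefficients lie in $I$ and $J$.
\end{proof}

From now on $\Lambda=\N$, and $I$ and $J$ are as in (\ref{scalar}). A \emph{presentation} of $c>0$ in $\cB_d$ consists of $(\ell,b)\in\cB_d$ and an expression $b=\beta+c\mu$, such that $\ell(\beta)>0$ and each $(\beta_j,\mu_j)$ lies in $\bar I\times\{0\}$ or in $\{0\}\times\bar J$. Note that $\ell(\beta)=c\sum w_j\mu_j$. We call the presentation \emph{good} if $\ell$ is as in (\ref{B}.1), or if there is a model of rank one with $(S,\Delta+D(b))$ kawamata log terminal.

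\begin{lemma}\label{pres}
\begin{enumerate}
\item A number $c$ has a presentation in $\cB_d$ if and only if $c\in T_{d+1}(\bar I,\bar J)$. The presentation may be chosen with $\sum b_j\le d+1$.
\item A presentation in $\cB_d$ which is not good may be replaced by a good one in $\cB_{d-1}$, with the same $\beta$ and $\mu$.
\item Given a good presentation, change the non-zero entries of $\beta$ and $\mu$ slightly within $\bar I$ and $\bar J$, and define $c'$ by $\ell(\beta'+c'\mu')=0$. Then $c'\in T_{d+1}(\bar I,\bar J)$. If the new entries lie in $I$ and $J$, then $c'\in T_{d+1}(I,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a presentation, (\ref{up}) exhibits $c$ as the threshold of $D(\mu)$ on $(X,\Delta+D(\beta))$. Conversely, let $c$ be the threshold of $M$ on $(X,B)$, where we may assume that $X$ is $\Q$-factorial. Choose $E$ with $a(E,X,B+cM)=0$ and $\ord_EM>0$, and shrink $X$ so that every component of $B+M$ contains the centre of $E$. Let the $D_j$ be the components of $B$, followed by those of $M$. Then $a_E$ gives a presentation, by (\ref{down}), and $\sum b_j\le\dim X$ by \cite[18.22]{Kollaretal}. Hence (1).

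For (2), apply (\ref{rank}) and (\ref{split}) repeatedly, each time keeping a summand which is positive at $\beta$. For (3), note that $(\ell,\beta'+c'\mu')\in\cB_d$, since being kawamata log terminal is an open condition, and apply (\ref{up}).
\end{proof}

\begin{proof}[Proof of (\ref{scalar})]
By (\ref{pres}), $T_n(I,J)$ is dense in $T_n(\bar I,\bar J)$. So the two sets have the same accumulation points.

Suppose that $c_i\in T_n(\bar I,\bar J)$ converges to $c>0$. Choose good presentations $(\ell_i,b_i)\in\cB_{n-1}$, with $\ell_i(0)=1$ and $\sum_j b_{ij}\le n$. The $b_{ij}$ are bounded away from zero, so the number of variables and the functions $\ell_i$ are bounded. Passing to a subsequence, we may assume that $\ell_i$, $\beta_i$ and $\mu_i$ converge to $\ell$, $\beta$ and $\mu$. The vector $b=\beta+c\mu$ is positive.

We claim that $\ell(\beta)>0$. It suffices to bound $u_i=\sum_jw_{ij}\mu_{ij}$ away from zero. Put $\delta=\inf J$. If $\ell_i$ is as in (\ref{B}.1), then $u_i\ge\delta$. Otherwise take a kawamata log terminal model of rank one, and form $\Theta$ from $\Delta+D(\beta_i)$ by raising the coefficient of every component of $D(\mu_i)$ to one. The coefficients of $\Theta$ have the form $1-(1-\gamma)/m$ with $\gamma\in\bar I\cup\{0\}$, so they lie in a fixed DCC set. By (\ref{bir}.1) there is a fixed $\epsilon>0$ such that $K_S+(1-\epsilon)\Theta$ is ample. Since
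\[
(1-\epsilon)\Theta\le\Delta+D\bigl((1-\epsilon)\beta_i+\delta^{-1}\mu_i\bigr),
\]
we obtain
\[
0>\ell_i\bigl((1-\epsilon)\beta_i+\delta^{-1}\mu_i\bigr)=\epsilon+(1-\epsilon)c_iu_i-u_i/\delta .
\]
Thus $u_i>\epsilon\delta$, which proves the claim.

By (\ref{ind}.2) and the claim, there is $(\lambda,b)\in\cB_{n-1}$ with $\lambda(\beta)>0$. So $c\in T_n(\bar I,\bar J)$, and we have (1).

Suppose in addition that the $c_i$ are distinct. If we can take $(\lambda,b)\in\cB_{n-2}$, then $c\in T_{n-1}(\bar I,\bar J)$. If not, we may assume that $\ell_i=\ell$ for all $i$. As $\ell(\beta_i+c_i\mu_i)=0$, there is $j$ with $w_j>0$ such that $(\beta_{ij},\mu_{ij})$ takes infinitely many values. Then $\beta_j$ is an accumulation point of $I$, or $\mu_j$ is one of $J$. Discarding the variables with $w_j=0$ and applying (\ref{up}), we see that $c\in T_n^*(I,J)$. This is the first half of (2).

For the second half, suppose first that $c\in T_n^*(I,J)-T_{n-1}(\bar I,\bar J)$. List each $D_j$ once for each non-zero entry of $(\beta_j,\mu_j)$. A log canonical place over the given centre yields, by (\ref{down}), a presentation in $\cB_{n-1}$ with every $w_j>0$. It is good, by (\ref{pres}.1--2). Now vary a single entry which is an accumulation point. By (\ref{pres}.3) we get infinitely many elements of $T_n(\bar I,\bar J)$ converging to $c$.

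Next suppose that $c\in T_{n-1}(\bar I,\bar J)$ is not exceptional. Take a good presentation in $\cB_{n-2}$, and discard the variables with $w_j=0$. Then every $b_j<1$, unless $r=1$, $\ell$ is a multiple of $1-x_1$, and $\mu_1=1/c$. In that case, if $1/c$ is an accumulation point of $J$ we are done, since $1/\mu\in T_n(I,J)$ for all $\mu\in J$. Otherwise $1/c$ is a sum of two elements of $J$, and we use the presentation with $\ell=1-x_1-x_2$ instead. So we may assume that $b\in(0,1)^r$.

By (\ref{up}), $\ell$ supports some $R\in\cP_{n-1}$ at $b$. Let $P_i$ be as in (\ref{poly}.4). The ray $\beta+t\mu$ leaves $P_i$ at some $t=c_i>c$. These $c_i$ belong to $T_n(\bar I,\bar J)$ and converge to $c$. This completes (2).

Finally, suppose that $J$ satisfies DCC and that $c$ is exceptional. Then $J-\{1/c\}$ is closed under addition, and $c$ is not exceptional for this set. By \cite[1.1]{HMX14}, thresholds can accumulate at $c$ only from above. A divisor with threshold greater than $c$ has no coefficient equal to $1/c$. Hence (3).
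\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{Maclagan01}

\bibitem[Alexeev94]{Alexeev94}
V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. \textbf{5} (1994), 779--810.

\bibitem[Birkar21]{Birkar21}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[HMX13]{HMX13}
C.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. \textbf{177} (2013), 1077--1111.

\bibitem[HMX14]{HMX14}
C.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

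\bibitem[HLQ21]{HLQ21}
J.~Han, Z.~Li and L.~Qi, \emph{ACC for log canonical threshold polytopes}, Amer. J. Math. \textbf{143} (2021), 681--714.

\bibitem[HLS19]{HLS19}
J.~Han, J.~Liu and V.~V.~Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

\bibitem[Kawakita07]{Kawakita07}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[K+92]{Kollaretal}
J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[LM11]{LM11}
A.~Libgober and M.~Musta\c{t}\u{a}, \emph{Sequences of LCT-polytopes}, Math. Res. Lett. \textbf{18} (2011), 733--746.

\bibitem[Liu18]{Liu18}
J.~Liu, \emph{Accumulation point theorem for generalized log canonical thresholds}, arXiv:1810.12381.

\bibitem[LMX22]{LMX22}
J.~Liu, F.~Meng and L.~Xie, \emph{Infinitesimal structure of log canonical thresholds}, arXiv:2209.11369.

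\bibitem[Maclagan01]{Maclagan01}
D.~Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1609--1615.

\bibitem[MP04]{MP04}
J.~M\textsuperscript{c}Kernan and Yu.~Prokhorov, \emph{Threefold thresholds}, Manuscripta Math. \textbf{114} (2004), 281--304.

\end{thebibliography}

\end{document}
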